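\documentclass[leqno,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator*{\res}{res}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Cusp form coefficients over quadratic polynomials]{Cusp form coefficients over quadratic polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a(n)$ be the normalized Fourier coefficients of a holomorphic cusp form of any integral weight, level and character, and let $q\in\mathbb{Z}[x]$ be monic of degree two. We give a short proof of Blomer's theorem
\[
  \sum_{n\leq X}a(q(n))=cX+O(X^{6/7+\eps}),
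\]
including the vanishing of $c$ for even weight and for positive discriminant. The proof yields the exponent $5/6$, and a small modification yields $3/4$. The Kuznetsov formula and the triple product estimates of earlier proofs are replaced by the trivial bound for a resolvent, applied in large weight.
\end{abstract}

\maketitle

\section{Introduction}

Few arithmetic functions can be summed over the values of a nonlinear polynomial with a power saving in the error term. The classical example is the divisor function. If $-h$ is not a square, Hooley \cite{Ho} evaluated $\sum_{n\leq X}\tau(n^2+h)$ with an error $O(X^{8/9+\eps})$, and Bykovski\u{\i} \cite{By} lowered the exponent to $2/3$. Both open the convolution $\tau=\mathbf{1}*\mathbf{1}$, which has no counterpart for cusp forms.

Fix integers $k,N\geq1$, a character $\chi$ modulo $N$ with $\chi(-1)=(-1)^k$, and a cusp form
\[
  f(z)=\sum_{n\geq1}a(n)n^{(k-1)/2}e(nz)\in S_k(N,\chi),
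\]
which need not be a Hecke eigenform. Put $a(x)=0$ unless $x$ is a positive integer. Fix also $q(x)=x^2+\alpha x+\beta\in\mathbb{Z}[x]$, and write $\Delta=\alpha^2-4\beta$.

For $k\geq4$, Blomer \cite{Bl} proved Theorem \ref{t1} below with $6/7$ in place of $5/6$. He expands $f$ into Poincar\'e series, arrives by Poisson summation at Kloosterman sums of half-integral weight, and estimates these with the Kuznetsov formula. Templier \cite{Te} treated related sums by the $\delta$-method. Templier and Tsimerman \cite{TT}, following Sarnak \cite{Sa}, decompose the product of $f$ and a theta function spectrally. Their results are uniform in the shift and include Maa{\ss} forms, but concern smooth sums. For the sharp cutoff, the best exponent we know of is $3/4$, obtained by Kuan, Lowry-Duda and Walker \cite{KLW} for $k\geq3$ and $q(x)=x^2+h$, $h>0$. They combine a full spectral expansion with uniform estimates for Whittaker functions, mean value theorems for coefficients of Maa{\ss} forms, and a bound for triple products. The purpose of this paper is to give a proof that needs none of these tools.

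\begin{theorem}\label{t1}
There is a constant $c=c(f,q)\in\mathbb{C}$ such that
\[
  \sum_{1\leq n\leq X}a(q(n))=cX+O_{f,q,\eps}(X^{5/6+\eps})
\]
for $X\geq1$ and $\eps>0$. If $k$ is even, or if $\Delta>0$, then $c=0$.
\end{theorem}

We deduce this from an estimate for smooth sums. Let $0\leq\theta<1/2$ be such that no Maa{\ss} cusp form of weight $0$ on any $\Gamma_0(M)$ has eigenvalue below $1/4-\theta^2$. Selberg's value $\theta=1/4$ \cite{Se} suffices for Theorem \ref{t1}, and Kim and Sarnak \cite{KS} obtained $\theta=7/64$.

\begin{theorem}\label{t2}
Let $X,P\geq1$. Suppose that $w$ is smooth, vanishes outside $[X/2,2X]$, and satisfies $w^{(j)}\ll_j(P/X)^j$ for $j\geq0$. Then
\[
  \sum_na(q(n))w(n)=c\int_0^\infty w(y)\,dy+O_{f,q,\eps}\Bigl(X^{1/2+\theta+\eps}+X^{1/2+\eps}P^2\|w'\|_1^{1/2}\Bigr),
\]
where $c=c(f,q)$ vanishes if $k$ is even or $\Delta>0$.
\end{theorem}

The proofs of these two theorems are complete at the end of Section 4. A short supplement in Section 5 recovers the exponent of \cite{KLW}, now for all $k$ and $q$.

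\begin{theorem}\label{t3}
One may replace $P^2$ by $P$ in Theorem \ref{t2}, and $5/6$ by $3/4$ in Theorem \ref{t1}.
\end{theorem}

\textbf{Remarks:} 1) Since $\|w'\|_1\ll P$, Theorem \ref{t2} contains \cite[Theorem 2]{Bl}, where the error term is $(X^{1/2+\theta}P^{3/2-\theta}+X^{1/2}P^{5/2})X^\eps$.

2) The same argument covers positive, negative and vanishing $\Delta$, and the weights $k\leq3$ need no extra care. A formula for $c$, of the kind found in \cite{TT,KLW}, is given in \eqref{constant}.

3) We quote three standard facts, stated as (A), (B) and (C) in Section 2: the basic properties of the Laplacian of half-integral weight, its spectral gap, and Deligne's bound. They are inputs to \cite{Bl} and \cite{KLW} as well.

\medskip

Here is the idea of the proof. Pairing $f$ with a theta function and a Poincar\'e series gives, in essence, the Dirichlet series $\sum a(q(n))n^{-s}$ times a gamma function. The resolvent of the Laplacian continues this pairing and bounds it polynomially. But the gamma function is exponentially small at height $T$, so dividing by it ruins the bound. To win back this factor is the role of the triple product estimates in \cite{KLW}.

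We avoid the loss by applying the Maa{\ss} raising operator $T^2$ times to the theta function, normalized so that its $L^2$-norm does not change. This turns the gamma function into a quotient of gamma functions of size $1/T$. The Poincar\'e series now has weight about $T^2$, and the trivial resolvent bound shows that its norm is $O(T)$. By Cauchy--Schwarz the Dirichlet series is $O(T^2)$, and this is enough.

The pairing is due to Sarnak \cite{Sa} and was applied to cusp forms in \cite{TT,KLW}. The treatment of Poincar\'e series by the resolvent is that of Selberg \cite{Se} and Goldfeld--Sarnak \cite{GS}. That exponential losses can be avoided by choosing other vectors in a representation, for instance vectors of large weight, is a principle familiar from Bernstein--Reznikov \cite{BR} and Venkatesh \cite{Ve}. It was applied to shifted convolution sums in \cite{BH}, and to the present sums in \cite{TT}, by way of the Kirillov model and Sobolev norms. Norms of products of raised holomorphic forms are also exploited in \cite{KMP}. What appears to be new here is the explicit choice of vector, and the observation that with this choice no spectral expansion is needed.

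\section{Notation and Lemmas}

We write $z=x+iy$ and $s=\sigma+it$. Implied constants may depend on $f$, $q$, $\eps$ and the constants in the hypothesis on $w$, but not on the parameters $m$, $\kappa$, $T$ below. Let
\[
  \Theta_0(z)=y^{1/4}\sum_{n\in\mathbb{Z}}e(n^2z),\qquad J(\gamma,z)=\frac{\Theta_0(\gamma z)}{\Theta_0(z)}
\]
for $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma_0(4N)$, so that $J(\gamma,z)^2=\chi_{-4}(d)(cz+d)/|cz+d|$, see \cite{Sh}. For $\kappa\in\frac12+\mathbb{Z}$ and an even character $\psi$ modulo $4N$, let $\HH_\kappa(\psi)$ be the Hilbert space of functions with
\[
  u(\gamma z)=\psi(d)J(\gamma,z)^{2\kappa}u(z),\qquad\gamma\in\Gamma_0(4N),
\]
that are square-integrable on $\Gamma_0(4N)\backslash\mathbb{H}$ for the measure $d\mu=y^{-2}dx\,dy$. The Laplacian and the raising operator are
\[
  \LL_\kappa=-y^2(\partial_x^2+\partial_y^2)+i\kappa y\partial_x,\qquad R_\kappa=\frac\kappa2+2iy\,\partial_z .
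\]
We use the following known results.

\medskip

(A) (Roelcke \cite{Ro}.) The operator $\LL_\kappa$ is essentially self-adjoint on the smooth functions $u$ with $u,\LL_\kappa u\in\HH_\kappa(\psi)$. Its spectrum below $1/4$ consists of finitely many eigenvalues of finite multiplicity. If $u\in\HH_\kappa(\psi)$ and $\LL_\kappa u=\lambda u$, then $R_\kappa u\in\HH_{\kappa+2}(\psi)$, $\LL_{\kappa+2}R_\kappa u=\lambda R_\kappa u$, and
\begin{equation}\label{norm}
  \|R_\kappa u\|^2=\Bigl(\lambda-\tfrac3{16}+\tfrac14(\kappa+\tfrac12)(\kappa+\tfrac32)\Bigr)\|u\|^2.
\end{equation}

(B) The operator $\LL_{1/2}$ on $\HH_{1/2}(\psi)$ has no eigenvalue in the open interval $(\frac3{16},\frac{1-\theta^2}4)$. This is the usual consequence of the Shimura correspondence for Maa{\ss} forms, which doubles the spectral parameter; see \cite[\S3]{Sa} and the account in \cite[\S3]{TT}.

\medskip

(C) One has $a(n)\ll n^\eps$ (\cite{De}, and \cite{DS} if $k=1$).

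\begin{lemma}\label{gap}
Statement {\rm(B)} holds in every weight $\kappa\in\frac12+\mathbb{Z}$.
\end{lemma}

\begin{proof}
Complex conjugation maps $\HH_\kappa(\psi)$ to $\HH_{-\kappa}(\bar\psi)$ and preserves eigenvalues. So (B) holds in weight $\pm1/2$, and we may assume $\kappa<0$. By \eqref{norm}, raising does not annihilate an eigenfunction with $\lambda>3/16$, and finitely many steps take it to weight $\pm1/2$.
\end{proof}

The function $\Theta_0$ lies in $\HH_{1/2}(\mathbf{1})$ and has eigenvalue $3/16$. Define
\[
  \Theta_{m+1}=\frac{R_{2m+1/2}\Theta_m}{\sqrt{(m+\frac12)(m+1)}},\qquad m\geq0.
\]
Then $\Theta_m\in\HH_{2m+1/2}(\mathbf{1})$, and \eqref{norm} gives
\begin{equation}\label{unit}
  \|\Theta_m\|=\|\Theta_0\|.
\end{equation}
The next lemma is the key to the proof.

\begin{lemma}\label{theta}
One has
\[
  \Theta_m(z)=y^{1/4}\sum_{n\in\mathbb{Z}}\phi_m(n^2y)e(n^2\bar z),
\]
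where $\phi_m(y)$ is a real polynomial times $e^{-4\pi y}$, and $0<\phi_m(0)\leq1$. For $\Re v>0$,
\begin{equation}\label{G}
  G_m(v):=\int_0^\infty\phi_m(y)y^v\frac{dy}y=\frac{\Gamma(v)}{(4\pi)^v}\prod_{\ell=0}^{m-1}\frac{\ell+\frac12-v}{\sqrt{(\ell+\frac12)(\ell+1)}}.
\end{equation}
If $\Re v$ lies in a fixed compact subset of $(0,\infty)$ and $T\in\mathbb{N}$, then
\begin{equation}\label{lower}
  |G_m(v)|\asymp T^{-1}\qquad\text{for }m=T^2,\quad T\leq|\Im v|\leq2T.
\end{equation}
\end{lemma}

\begin{proof}
The expansion holds for $m=0$ with $\phi_0(y)=e^{-4\pi y}$. Since $\partial_z$ annihilates $e(n^2\bar z)$, it holds in general with
\[
  \sqrt{(m+\tfrac12)(m+1)}\;\phi_{m+1}(y)=(m+\tfrac12)\phi_m(y)+y\phi_m'(y).
\]
This gives the bound for $\phi_m(0)$ and, after an integration by parts, \eqref{G}. We rewrite \eqref{G} as
\[
  G_m(v)=\frac{\pi^{1/4}}{(4\pi)^v}\cdot\frac{\Gamma(v)}{\Gamma(\frac12-v)}\cdot\frac{\Gamma(m+\frac12-v)}{\sqrt{\Gamma(m+\frac12)\Gamma(m+1)}}.
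\]
As $G_m$ has only real zeros, it suffices to prove \eqref{lower} for large $T$. By Stirling's formula the middle factor has modulus $\asymp T^{2\Re v-1/2}$. Stirling's formula also gives
\[
  \Gamma(m+b)=\Gamma(m)\,m^b\exp\bigl(O((1+|b|^2)/m)\bigr),\qquad|b|\leq m/2,
\]
so the last factor has modulus $\asymp m^{-\Re v-1/4}=T^{-2\Re v-1/2}$.
\end{proof}

Let $\Gamma_\infty=\{\pm\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right):n\in\mathbb{Z}\}$. We need a standard count.

\begin{lemma}\label{count}
Let $0<Y\leq2$ and $\sigma\geq\eps$, and let $\gamma$ run through $\Gamma_\infty\backslash\Gamma_0(4N)$. Uniformly in $z$,
\[
  \#\{\gamma:\Im\gamma z>Y\}\ll Y^{-1},\qquad\sum_{\Im\gamma z\leq Y}(\Im\gamma z)^{1+\sigma}\ll Y^\sigma.
\]
\end{lemma}

\begin{proof}
We may enlarge the group to $SL_2(\mathbb{Z})$ and then assume $y\geq1/2$. A nontrivial coset with $\Im\gamma z>Y$ has a bottom row with $1\leq c<(yY)^{-1/2}$ and $|cx+d|<(y/Y)^{1/2}$. There are $O(1/Y)$ such rows. The second bound follows from the first by dyadic subdivision.
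\end{proof}

Finally, in order to complete the square in $q$, we put $A(n)=a(n/4)n^{(k-1)/2}$. These are the Fourier coefficients of $2^{k-1}f(4z)\in S_k(4N,\chi)$. By (C), the series
\[
  D(s)=\sum_{n\geq1}\frac{A(n^2-\Delta)}{n^{s+k-1}}
\]
converges absolutely for $\sigma>1$.

\begin{prop}\label{main}
{\rm a)} The function $D(s)$ continues meromorphically to $\sigma>1/2$. It has finitely many poles there. They are simple and lie in $(\frac12,\frac12+\theta]\cup\{1\}$.

{\rm b)} One has $D(s)\ll t^2$ for $\frac12+\eps\leq\sigma\leq2$ and $|t|\geq1$.

{\rm c)} If $k$ is even or $\Delta>0$, then $D(s)$ is holomorphic at $s=1$.
\end{prop}

This is proved in Section 4.

\section{Proof of Theorem \ref{t2}}

We may assume $X\geq2|\alpha|$. Then $w_1(y)=w((y-\alpha)/2)$ is supported in $[X/2,5X]$. Its Mellin transform $\tilde w(s)=\int_0^\infty w_1(y)y^{s-1}dy$ is $O(X^\sigma)$ and decays rapidly in vertical strips. The coefficient $A(n^2-\Delta)$ vanishes unless $n=2r+\alpha$ with $r\in\mathbb{Z}$. In that case $n^2-\Delta=4q(r)$, so that $A(n^2-\Delta)n^{1-k}=a(q(r))(1+O(n^{-2}))$. By (C) and Mellin inversion,
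\[
  \sum_ra(q(r))w(r)=\frac1{2\pi i}\int_{(2)}D(s)\tilde w(s)\,ds+O(1).
\]
Using Proposition \ref{main}, we move the contour to $\sigma=1/2+\eps$, where $\eps$ is so small that all poles are crossed. The point $s=1$ contributes $c\int w$ with
\[
  c=2\res_{s=1}D(s),
\]
and $c=0$ if $k$ is even or $\Delta>0$. The other poles and the segment $|t|\leq1$ contribute $O(X^{1/2+\theta+\eps})$.

For the rest of the line, let $\delta=y\frac d{dy}$, so that $\delta^jw_1\ll_jP^j$. For $j\geq1$, Plancherel's theorem and $j-1$ integrations by parts give
\begin{equation}\label{planch}
\begin{split}
  \int_{\mathbb{R}}|s^j\tilde w(s)|^2dt&\ll X^{2\sigma}\int_0^\infty|\delta^jw_1|^2\frac{dy}y\\
  &=X^{2\sigma}\Bigl|\int_0^\infty w_1'\cdot\delta^{2j-1}\overline{w_1}\,dy\Bigr|\ll_jX^{2\sigma}P^{2j-1}\|w'\|_1.
\end{split}
\end{equation}
Hence, by Proposition \ref{main}b) and Cauchy--Schwarz,
\begin{equation}\label{tail}
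\begin{split}
  \int_{|t|\geq1}|D(s)\tilde w(s)|\,dt&\ll\Bigl(\int_{\mathbb{R}}\frac{dt}{1+t^2/P^2}\Bigr)^{1/2}\Bigl(\int_{\mathbb{R}}\Bigl(t^4+\frac{t^6}{P^2}\Bigr)|\tilde w(s)|^2dt\Bigr)^{1/2}\\
  &\ll X^{1/2+\eps}P^2\|w'\|_1^{1/2}.
\end{split}
\end{equation}
This proves Theorem \ref{t2}. \qed

\medskip

To deduce Theorem \ref{t1}, let $P=X^{1/6}$ and $\theta=1/4$. Choose $w$ as in Theorem \ref{t2}, with $\|w'\|_1\ll1$, and equal to the characteristic function of $(X/2,X]$ outside two intervals of length $X/P$. By (C) and Theorem \ref{t2},
\begin{equation}\label{sharp}
  \sum_{X/2<n\leq X}a(q(n))-\frac{cX}2\ll X^\eps\bigl(XP^{-1}+X^{3/4}+X^{1/2}P^2\bigr).
\end{equation}
The right-hand side is $O(X^{5/6+\eps})$, and we sum over $X,X/2,X/4,\dots$. \qed

\section{Proof of Proposition \ref{main}}

For an integer $m\geq0$ put
\[
  \kappa=2m+\tfrac12-k,\qquad\psi=\bar\chi\chi_{-4}^k,\qquad F(z)=y^{k/2}\sum_{n\geq1}A(n)e(nz),\qquad V_m=\Theta_m\overline F.
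\]
Since $f$ is a cusp form, $F$ is bounded. Thus $V_m\in\HH_\kappa(\psi)$, and by \eqref{unit}
\begin{equation}\label{V}
  \|V_m\|\ll1.
\end{equation}

\emph{The Poincar\'e series.} Fix a smooth function $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\sigma>1$ let
\[
  U(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(4N)}\bar\psi(d)J(\gamma,z)^{-2\kappa}\,\eta(\Im\gamma z)(\Im\gamma z)^se(\Delta\gamma z).
\]
The exponential is bounded on the support of the cutoff, whatever the sign of $\Delta$. So $U(\cdot,s)$ is bounded by Lemma \ref{count}, and it may be differentiated term by term, like an Eisenstein series. Direct differentiation gives
\[
  \bigl(\LL_\kappa-s(1-s)\bigr)\bigl(\eta(y)y^se(\Delta z)\bigr)=\eta^*(y)y^{s+1}e(\Delta z),
\]
where
\begin{equation}\label{eta}
  \eta^*=2\pi\Delta(2s-\kappa)\eta+(4\pi\Delta y-2s)\eta'-y\eta''.
\end{equation}
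Hence $(\LL_\kappa-s(1-s))U=Q$, where $Q(z,s)$ is defined like $U(z,s)$ with $\eta^*(y)y^{s+1}$ in place of $\eta(y)y^s$. By Lemma \ref{count}, $Q(\cdot,s)$ is a holomorphic function of $s$ in $\sigma>0$ with values in $\HH_\kappa(\psi)$, and $\|Q(\cdot,s)\|\ll|s|+|\kappa|$ for $1/2\leq\sigma\leq5/4$. For $\sigma>1/2$ the number $s(1-s)$ avoids $[1/4,\infty)$. By (A), the formula
\begin{equation}\label{resolvent}
  U(\cdot,s)=\bigl(\LL_\kappa-s(1-s)\bigr)^{-1}Q(\cdot,s)
\end{equation}
therefore continues $U(\cdot,s)$ meromorphically to $\sigma>1/2$. There are finitely many poles, all simple, at real points $s$ for which $s(1-s)$ is an eigenvalue. By self-adjointness the resolvent has norm at most $|\Im s(1-s)|^{-1}=((2\sigma-1)|t|)^{-1}$, and so
\begin{equation}\label{U}
  \|U(\cdot,s)\|\ll\frac{|s|+|\kappa|}{|t|},\qquad\tfrac12+\eps\leq\sigma\leq\tfrac54.
\end{equation}

\emph{Unfolding.} Put
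\[
  v=s+\frac k2-\frac34,\qquad W_m(y)=\sum_{n\geq1}A(n^2-\Delta)\phi_m(n^2y).
\]
For $\sigma>1$, Lemma \ref{theta} gives
\[
\begin{split}
  \langle U(\cdot,s),V_m\rangle&=\int_0^\infty\!\!\int_0^1\eta(y)y^se(\Delta z)F(z)\overline{\Theta_m(z)}\,d\mu\\
  &=\int_0^\infty\eta(y)\bigl(A(-\Delta)\phi_m(0)+2W_m(y)\bigr)y^v\frac{dy}y .
\end{split}
\]
The Mellin transform of $W_m$ at $v$ is $G_m(v)D(2s-\frac12)$. We arrive at the basic identity
\begin{equation}\label{basic}
  2G_m(v)D(2s-\tfrac12)=\langle U(\cdot,s),V_m\rangle+E_m(s),
\end{equation}
where
\begin{equation}\label{E}
  E_m(s)=2\int_0^\infty(1-\eta(y))W_m(y)y^v\frac{dy}y-A(-\Delta)\phi_m(0)\int_0^\infty\eta(y)y^v\frac{dy}y.
\end{equation}
For $\sigma>1/2$ we have $\Re v>1/4$, and $W_m$ decays exponentially. So $E_m$ is holomorphic in this half-plane, and \eqref{basic} holds there for every $m$ by analytic continuation.

The term $E_m$ is harmless, uniformly in $m$. Indeed, by Cauchy--Schwarz,
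\[
  |W_m(y)|^2\leq\sum_{n\geq1}|A(n^2-\Delta)|^2e^{-4\pi n^2y}\cdot\sum_{n\geq1}\phi_m(n^2y)^2e^{4\pi n^2y}.
\]
The first sum is $O(y^{-k}e^{-y})$ by (C), and the second is at most $y^{-1/2}\int_0^1|\Theta_m|^2dx$ by Parseval. Thus
\begin{equation}\label{W}
  |W_m(y)y^v|^2\ll y^{2\sigma-2}e^{-y}\int_0^1|\Theta_m(z)|^2dx,\qquad y>0.
\end{equation}
The strip $0<x<1$, $y>1$ embeds in $\Gamma_0(4N)\backslash\mathbb{H}$. For $1/2<\sigma\leq5/4$ we get $\int_1^\infty|W_m(y)y^v|^2dy\ll\|\Theta_m\|^2\ll1$, and another application of Cauchy--Schwarz gives
\begin{equation}\label{Ebound}
  E_m(s)\ll1,\qquad\tfrac12<\sigma\leq\tfrac54.
\end{equation}

The three parts of the proposition now come from three choices of $m$ in \eqref{basic}.

\medskip

a) Take $m=0$. As $G_0$ has no zeros, $D(2s-\frac12)$ has only finitely many poles in $\sigma>1/2$, all simple, at real $s$ for which $s(1-s)$ is an eigenvalue. Absolute convergence excludes $s>3/4$, and Lemma \ref{gap} excludes $(1+\theta)/2<s<3/4$.

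\medskip

b) Let $T\in\mathbb{N}$, $T\leq|t|\leq2T$ and $\frac12+\eps\leq\sigma\leq\frac54$. Take $m=T^2$, so that $\kappa\ll T^2$. By \eqref{V}, \eqref{U} and \eqref{Ebound}, the right-hand side of \eqref{basic} is $O(T)$. Now \eqref{lower} gives $D(2s-\frac12)\ll T^2$. The remaining compact range is covered by a).

\medskip

c) Take $m=\lfloor(k-1)/2\rfloor$. Then $\kappa=-1/2$ for odd $k$ and $\kappa=-3/2$ for even $k$. At $s=3/4$ we have $v=k/2$, and $G_m(k/2)\neq0$ by \eqref{G}. Let $\mathcal{B}$ be an orthonormal basis, possibly empty, of the $3/16$-eigenspace in $\HH_\kappa(\psi)$. By \eqref{resolvent}, the residue of $U(\cdot,s)$ at $s=3/4$ lies in this eigenspace. Hence \eqref{basic} gives
\[
  G_m(k/2)\res_{s=1}D(s)=\sum_{u\in\mathcal{B}}\langle u,V_m\rangle\res_{s=3/4}\langle U(\cdot,s),u\rangle .
\]
For $u\in\mathcal{B}$, \eqref{norm} shows that $R_\kappa u=0$, which says that $y^{\kappa/2}\bar u$ is holomorphic. Write $y^{\kappa/2}\bar u=\sum_nb_u(n)e(nz)$. Since $u$ is square-integrable, $b_u(n)=0$ for $n<0$. Unfolding gives
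\[
  \langle U(\cdot,s),u\rangle=b_u(-\Delta)\int_0^\infty\eta(y)y^{s-1-\kappa/2}\frac{dy}y,\qquad\sigma>1.
\]
If $\Delta>0$, this vanishes identically. If $k$ is even, it is holomorphic in $\sigma>1/4$. In either case there is no residue at $s=3/4$, and the proposition is proved. \qed

\medskip

\textbf{Remark:} For odd $k$ the last integral has residue $1$ at $s=3/4$. Therefore
\begin{equation}\label{constant}
  c=\frac2{G_m(k/2)}\sum_{u\in\mathcal{B}}b_u(-\Delta)\langle u,V_m\rangle,\qquad m=\frac{k-1}2.
\end{equation}

\section{Proof of Theorem \ref{t3}}

We repeat the proof of part b) with a shorter cutoff, and average over $t$. Fix $1/2<\sigma\leq5/4$, let $m=T^2$, and let $I=\{t:T\leq|t|\leq2T\}$. The identities \eqref{eta}, \eqref{resolvent}, \eqref{basic} and \eqref{E} remain valid with $\eta(Ty)$ in place of $\eta(y)$. For $t\in I$ the new function $\eta^*$ is $O(T^2)$ and vanishes for $y\geq2/T$. So Lemma \ref{count} gives $\|Q(\cdot,s)\|\ll T^{3/2}$, and
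\[
  \langle U(\cdot,s),V_m\rangle\ll T^{3/2}\bigl\|(\LL_\kappa-\bar s(1-\bar s))^{-1}V_m\bigr\|.
\]
Uniformly in $\lambda\in\mathbb{R}$, the substitution $r=t^2$ shows that
\[
  \int_I\frac{dt}{|\lambda-s(1-s)|^2}=\int_I\frac{dt}{(\lambda-\sigma(1-\sigma)-t^2)^2+(2\sigma-1)^2t^2}\ll_\sigma T^{-2}.
\]
Integrating this against the spectral measure of $V_m$ and using \eqref{V}, we find $\int_I|\langle U(\cdot,s),V_m\rangle|^2dt\ll_\sigma T$. The last term in \eqref{E} is still $O(1)$. By Plancherel's theorem, \eqref{W}, Lemma \ref{count} and \eqref{unit},
\[
  \int_I|E_m(s)|^2dt\ll T+\int_{1/T}^\infty|W_m(y)y^v|^2\frac{dy}y\ll T+\int_{1/T}^\infty\int_0^1|\Theta_m|^2d\mu\ll T.
\]
Now \eqref{basic} and \eqref{lower} give $\int_I|D(2s-\frac12)|^2dt\ll_\sigma T^3$. On the line $\sigma=1/2+\eps$, dyadic summation and \eqref{planch} therefore allow us to replace \eqref{tail} by
\[
\begin{split}
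  \int_{|t|\geq1}|D(s)\tilde w(s)|\,dt&\leq\Bigl(\int_{|t|\geq1}\frac{|D(s)|^2\,dt}{t^2+t^4/P^2}\Bigr)^{1/2}\Bigl(\int_{\mathbb{R}}\Bigl(t^2+\frac{t^4}{P^2}\Bigr)|\tilde w(s)|^2dt\Bigr)^{1/2}\\
  &\ll X^{1/2+\eps}P\|w'\|_1^{1/2}.
\end{split}
\]
This is the first assertion. It turns $P^2$ into $P$ in \eqref{sharp}, and the choice $P=X^{1/4}$ gives the second. \qed

\begin{thebibliography}{KLW}

\bibitem[BR]{BR} J. Bernstein and A. Reznikov, \emph{Subconvexity bounds for triple $L$-functions and representation theory}, Ann. of Math. \textbf{172} (2010), 1679--1718

\bibitem[Bl]{Bl} V. Blomer, \emph{Sums of Hecke eigenvalues over values of quadratic polynomials}, Int. Math. Res. Not. (2008), Art. ID rnn059; arXiv:0803.4301

\bibitem[BH]{BH} V. Blomer and G. Harcos, \emph{The spectral decomposition of shifted convolution sums}, Duke Math. J. \textbf{144} (2008), 321--339

\bibitem[By]{By} V. A. Bykovski\u{\i}, \emph{Spectral decompositions of certain automorphic functions and their number-theoretic applications}, J. Sov. Math. \textbf{36} (1987), 8--21

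\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307

\bibitem[DS]{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530

\bibitem[GS]{GS} D. Goldfeld and P. Sarnak, \emph{Sums of Kloosterman sums}, Invent. Math. \textbf{71} (1983), 243--250

\bibitem[Ho]{Ho} C. Hooley, \emph{On the number of divisors of quadratic polynomials}, Acta Math. \textbf{110} (1963), 97--114

\bibitem[KS]{KS} H. Kim and P. Sarnak, Appendix 2 to H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, J. Amer. Math. Soc. \textbf{16} (2003), 139--183

\bibitem[KMP]{KMP} P. Kravchuk, D. Maz\'a\v{c} and S. Pal, \emph{Automorphic spectra and the conformal bootstrap}, arXiv:2111.12716

\bibitem[KLW]{KLW} C. I. Kuan, D. Lowry-Duda and A. Walker, \emph{Sums of cusp form coefficients along quadratic sequences}, with an appendix by R. S. Steiner, arXiv:2301.11901

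\bibitem[Ro]{Ro} W. Roelcke, \emph{Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene. I, II}, Math. Ann. \textbf{167} (1966), 292--337, and \textbf{168} (1967), 261--324

\bibitem[Sa]{Sa} P. Sarnak, \emph{Additive number theory and Maass forms}, Number theory (New York, 1982), Lecture Notes in Math. 1052 (1984), 286--309

\bibitem[Se]{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. \textbf{8} (1965), 1--15

\bibitem[Sh]{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481

\bibitem[Te]{Te} N. Templier, \emph{A nonsplit sum of coefficients of modular forms}, Duke Math. J. \textbf{157} (2011), 109--165

\bibitem[TT]{TT} N. Templier and J. Tsimerman, \emph{Non-split sums of coefficients of $GL(2)$-automorphic forms}, Israel J. Math. \textbf{195} (2013), 677--723

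\bibitem[Ve]{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094

\end{thebibliography}
\end{document}
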